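\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\begin{document}

\begin{center}
{\Large\bf Model-Independent Limits on Accidental Alignment\\[2mm]
in Gamma-Hadron Families}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{\large ABSTRACT}
\begin{quotation}
Upper limits are proved for the fraction of aligned families produced by any cascade with independent random azimuths, whatever its genealogy, energy spectra and transverse momenta. For four cores and the criterion $\lambda_4\ge0.8$ the largest possible fraction lies between $10.2\%$ and $13.5\%$. For three cores it is found exactly, and equals $25.3\%$ at $\lambda_3\ge0.8$. Exact conservation of transverse momentum multiplies these limits by at most an explicit factor, which is close to one for soft interactions of high multiplicity.

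The published Pamir lead-chamber counts exceed the limits at a nominal confidence level above $99\%$. The evidence against cascade fluctuations, obtained so far for particular interaction models, thus extends to this whole class of cascades.
\end{quotation}

\section{Introduction}

X-ray emulsion chambers of the Pamir experiment record families of gamma quanta and hadrons descending from one primary particle. The most energetic halos, clusters and single particles of a family are called energy distinguished cores (EDC). Their tendency to lie on a line in the target plane is measured by
\begin{equation}
\lambda_m=\sum_{i\ne j\ne k}^{m}\frac{\cos2\phi_{ijk}}{m(m-1)(m-2)},
\end{equation}
where $\phi_{ijk}$ is the angle at core $k$ between the directions to cores $i$ and $j$.

In 1993 Ivanenko, Kopenkin, Managadze and Rakobolskaya \cite{IKMR} found $\lambda_4>0.8$ in 6 of 14 superfamilies with $\sum E_\gamma>500$ TeV. A quasiscaling cascade model gave $8\%$, and the two could be distinguished at the $95\%$ level. An enlarged sample of 18 superfamilies \cite{KMRR} contains 8 with $\lambda_4\ge0.8$ and 11 (reported as $61\%$) with $\lambda_3\ge0.8$.

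Later work also obtained the background by simulation. Mukhamedshin \cite{Mu} concluded from cascade models that fluctuations cannot explain the effect. The KASCADE Collaboration \cite{KA} reproduced its own $\lambda_4$ distribution with random azimuths, and saw only a weak dependence on the lateral distributions that it tried. Lokhtin, Nikolskii and Snigirev \cite{LNS,NLS} found that alignment grows when the selected particles are required to balance their transverse momenta, and proposed momentum conservation as an explanation.

Simulation leaves a question open. The background depends on the model: in \cite{IKMR} it doubles on passing from uncorrelated points to a cascade. Forward particle production at $10^{16}$ eV is poorly known, so an untried model might raise it much further. We know of no earlier upper limit valid for all spectra and genealogies. Related mathematical work treats accidental collinearity of independent points \cite{KK} and the probability that a triangle with vertices on concentric circles is obtuse \cite{Gr}.

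To obtain such a limit we use only the geometry of a cascade. At small angles, a secondary of energy $E$ emitted at height $H$ with transverse momentum $\mathbf p$ relative to its parent is displaced in the target plane by $H\mathbf p/E$. Its descendants inherit this displacement. We treat each EDC as a particle or as the energy-weighted centre of a branch, different EDC belonging to disjoint branches. The cores are then the leaves of a tree. The position $z_i\in\mathbb C$ of a core is the sum of the displacements along its line of descent. We assume that the positions are distinct with probability one.

By the \emph{history} of a family we mean its genealogy, interaction heights, energies and particle types. We call a cascade \emph{symmetric} if two conditions hold:
\begin{itemize}
\item given the history and the lengths of the displacements, their azimuths are independent and uniform;
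\item families and cores are selected without reference to these azimuths, for instance by energy.
\end{itemize}
The history and the lengths may have any joint distribution. The class includes uncorrelated axially symmetric points and both random-azimuth constructions of \cite{KA}. The first condition neglects recoil, which is restored in Theorem 3.

\section{Alignment of EDC in symmetric cascades}

The main result concerns the criterion used in \cite{IKMR}.

\begin{theorem}
In every symmetric cascade
\begin{equation}
P(\lambda_4\ge0.8)<0.135 .
\end{equation}
There are symmetric cascades with $P(\lambda_4\ge0.8)>0.102$.
\end{theorem}

The proof also gives a limit for every threshold from $0.6$ upwards, Eq.~(\ref{gen}). For three cores the problem can be solved exactly.

\begin{theorem}
In every symmetric cascade, for $0\le\ell\le1$,
\begin{equation}\label{three}
P(\lambda_3\ge\ell)\le\frac1\pi\arccos\frac{3\ell-1}{2}
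=\frac2\pi\arcsin\sqrt{\tfrac34(1-\ell)} .
\end{equation}
Moreover $\langle\lambda_m\rangle\le1/3$ for every $m\ge3$. Neither bound can be lowered.
\end{theorem}

The limit (\ref{three}) is $25.3\%$ at $\ell=0.8$ and $36.9\%$ at $\ell=0.6$. The $30$--$35\%$ quoted in \cite{IKMR} for simulated halos at $\ell=0.6$ is therefore already near the largest possible value.

\paragraph{Directions to the outermost core.}
Both proofs rest on the following fact. It is an instance of the known invariance of the Cauchy law under analytic maps of a half-plane \cite{PW}.

\begin{lemma}
Let $z$ be uniform on a circle, and let $a_1,\dots,a_n$ be fixed points inside or on it. Let $\theta_j$ be the angle between the line $a_jz$ and a fixed line. Then the angle $\psi$ defined by $\tan\psi=\frac1n\sum_j\tan\theta_j$ is uniform modulo $\pi$. In particular, each $\theta_j$ is uniform modulo $\pi$.
\end{lemma}

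\begin{proof}
Take the unit circle, and take the real axis as the fixed line. For $|z|=1$,
\[
e^{2i\theta_j}=\frac{z-a_j}{\bar z-\bar a_j}=z\,\frac{z-a_j}{1-\bar a_jz}\equiv u_j(z).
\]
For $|z|<1$ the function $u_j$ is analytic, with $|u_j|<1$ and $u_j(0)=0$. Hence
\[
T(z)=\frac1n\sum_j i\,\frac{1-u_j(z)}{1+u_j(z)}
\]
is analytic in the disc, with ${\rm Im}\,T>0$ and $T(0)=i$. On the circle $T=\tan\psi$, apart from finitely many points. For $k>0$ the function $e^{ikT}$ is bounded, so its mean over the circle equals its central value $e^{-k}$. Thus $\tan\psi$ has the standard Cauchy distribution, and $\psi$ is uniform.
\end{proof}

\paragraph{Three cores.}
We prove Theorem 2 first. Fix the history and all lengths. The paths joining three leaves of a tree meet at one vertex. Measured from that vertex, $z_1,z_2,z_3$ are sums over three disjoint sets of edges. They are therefore independent and rotationally symmetric.

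Condition on their moduli, and number them so that $|z_3|$ is the largest. Then fix $z_1$ and $z_2$. The point $z_3$ is uniform on a circle that encloses both. Let $\alpha$ and $\beta$ be the angles that the lines $z_1z_3$ and $z_2z_3$ make with the line $z_1z_2$, so that
\begin{equation}\label{l3}
3\lambda_3=\cos2\alpha+\cos2\beta+\cos2(\alpha-\beta).
\end{equation}
Put $A=1+\tan\alpha\tan\beta$ and $D=(\tan\alpha-\tan\beta)^2$. Since $(1+\tan^2\alpha)(1+\tan^2\beta)=A^2+D$, we have
\[
\frac{1+3\lambda_3}{4}=\cos\alpha\cos\beta\cos(\alpha-\beta)=\frac{A}{A^2+D}.
\]
If $\lambda_3\ge0$, the last fraction is at least $1/4$, which forces $0<A\le4$. In that case
\[
\frac{1+3\lambda_3}{4}=\frac1{A+D/A}\le\frac1{A+D/4}=\cos^2\psi,
\qquad \tan\psi=\frac{\tan\alpha+\tan\beta}{2}.
\]
By the Lemma $\psi$ is uniform, and (\ref{three}) follows.

The angles $\alpha$ and $\beta$ are also uniform, so (\ref{l3}) gives $\langle\lambda_3\rangle\le1/3$. The same holds for $\lambda_m$, which is the average of $\lambda_3$ over all triples of cores.

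To see that the bounds are sharp, take independent azimuths and radii $|z_1|\ll|z_2|\ll\dots\ll|z_m|$. In the limit every triple has $\alpha=\beta$, so $\lambda_3=(1+2\cos2\alpha)/3$ with $\alpha$ uniform. This gives equality in both bounds. \hfill$\square$

\paragraph{Four cores.}
We now prove Theorem 1 by removing one core from a neighbouring pair. A similar pruning is used for Brownian motion on evolutionary trees \cite{Fe}.

Fix the history and all lengths. After renumbering and a shift of the origin, any tree with four leaves gives
\[
z_1=a_1,\qquad z_2=a_2,\qquad z_3=c+a_3,\qquad z_4=c+a_4 .
\]
The five vectors are independent and rotationally symmetric, and $c$ may vanish. Condition on $|a_3|$ and $|a_4|$, with the numbering chosen so that $|a_4|\ge|a_3|$. Given the other four vectors, $z_4$ is uniform on a circle enclosing $z_3$. By the Lemma, \emph{the direction of the line $z_3z_4$ is uniform and independent of the triangle $z_1z_2z_3$}. The triangle itself obeys Theorem 2.

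Let $u_{jk}=(z_j-z_k)^2/|z_j-z_k|^2$, and write
\[
b_1=u_{23},\qquad b_2=u_{13},\qquad b_3=u_{12},\qquad v_j=u_{j4}.
\]
Because $|u_{ik}-u_{jk}|^2=2-2\cos2\phi_{ijk}$, we have
\begin{align*}
W&\equiv6(1-\lambda_3)=\sum_{j<k}|b_j-b_k|^2,\\
24(1-\lambda_4)&=W+\sum_{j\ne k}|v_j-b_k|^2+\sum_{j<k}|v_j-v_k|^2 ,
\end{align*}
where the indices run from 1 to 3 and $\lambda_3$ refers to the triangle.

Regard the last expression as a quadratic function of three free complex numbers $v_j$. It is stationary at
\[
v_j^0=\tfrac15\bigl[2(b_1+b_2+b_3)-b_j\bigr].
\]
To find its value there, shift all variables so that $\sum b_j=0$. Then $\sum|b_j|^2=W/3$ and $v_j^0=-b_j/5$. The two sums become $\frac{42}{25}\cdot\frac W3$ and $\frac3{25}\cdot\frac W3$, so the value is $8W/5$. With $d_j=v_j-v_j^0$, the remainder is
\[
5\sum|d_j|^2-\Bigl|\sum d_j\Bigr|^2
=\tfrac{10}3|d_3|^2+\tfrac52|d_1-d_2|^2+\tfrac32\bigl|d_1+d_2-\tfrac23d_3\bigr|^2 .
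\]
Consequently
\begin{equation}\label{key}
24(1-\lambda_4)\ge\tfrac85W+\tfrac{10}3|v_3-v_3^0|^2 .
\end{equation}

The point $v_3^0=(2b_1+2b_2+b_3)/5$ is an average of unit vectors. Its modulus $r$ therefore satisfies
\[
r^2=1-\frac{4|b_1-b_2|^2+2|b_1-b_3|^2+2|b_2-b_3|^2}{25}\ge1-\frac{2W}{15}.
\]
Here we used $|b_1-b_2|^2\le2W/3$, which follows from $|b_1-b_2|^2\le2|b_1-b_3|^2+2|b_2-b_3|^2$. If $\delta$ is the angle between $v_3$ and $v_3^0$, then $|v_3-v_3^0|^2\ge4r\sin^2(\delta/2)$. Given the triangle, $\delta$ is uniform.

Let $0<\eta\le0.4$ and $\xi=W/(15\eta)$. By (\ref{key}), the event $\lambda_4\ge1-\eta$ requires $\xi\le1$ and
\[
\sin^2\frac\delta2\le Y(\xi)\equiv\frac{1.8\,\eta\,(1-\xi)}{\sqrt{1-2\eta\xi}} .
\]
Given the triangle, this has probability $(2/\pi)\arcsin\sqrt{Y(\xi)}$, which decreases to zero as $\xi$ grows from 0 to 1. Theorem 2 gives
\[
P(\xi\le x^2)\le\frac2\pi\arcsin\kappa x,\qquad \kappa^2=\frac{15\eta}{8},\quad 0\le x\le1 .
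\]
Replacing the distribution function by this upper bound can only increase the mean of a decreasing function. Hence
\begin{equation}\label{gen}
P(\lambda_4\ge1-\eta)\le\frac4{\pi^2}\int_0^1\arcsin\sqrt{Y(x^2)}\;\frac{\kappa\,dx}{\sqrt{1-\kappa^2x^2}} .
\end{equation}

For $\eta=0.2$ the integral can be bounded by hand. Here $\kappa^2=3/8$ and $Y\le0.36$. The ratio $\arcsin\sqrt Y/\sqrt Y$ is convex in $Y$, equals 1 at $Y=0$, and is below $1.0726$ at $Y=0.36$. It is therefore at most $1+0.0726\,Y/0.36$. Define
\[
h_j(\xi)=(1-0.4\,\xi)^{-j/4}(1-0.375\,\xi)^{-1/2}.
\]
Let a bar denote the average over $\xi=x^2$ with weight $(4/\pi)\sqrt{1-x^2}$ on $0\le x\le1$, so that $\overline{\xi}=1/4$ and $\overline{\xi^2}=1/8$. Then
\[
P(\lambda_4\ge0.8)\le\frac{0.6\,\kappa}{\pi}\Bigl[\,\overline{h_1}+0.0726\,\overline{(1-\xi)h_3}\,\Bigr].
\]
Both $h_1$ and $h_3$ have positive Taylor coefficients, with $h_1'(0)=0.2875$, $h_1(1)<1.4375$ and $h_3(1)<1.856$. On $[0,1]$ this gives
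\[
h_1\le1+0.2875\,\xi+0.15\,\xi^2,\qquad h_3\le1+0.856\,\xi .
\]
Therefore
\[
P(\lambda_4\ge0.8)\le0.11696\,(1.090625+0.0726\times0.857)<0.135 .
\]

For the lower bound, take two narrow pairs far apart, $|a_j|\ll|c|$. In the limit $\lambda_4=(1+\cos2\alpha+\cos2\beta)/3$, where $\alpha$ and $\beta$ are now the independent uniform angles between the pairs and $c$. Alignment means $\sin^2\alpha+\sin^2\beta\le0.3$, which has probability
\[
\frac1{\pi^2}\iint_{s^2+t^2\le0.3}\frac{ds\,dt}{\sqrt{(1-s^2)(1-t^2)}}
\ge\frac{0.3}{\pi}\,(1+0.075)>0.102 .
\]
The first inequality uses $(1-s^2)^{-1/2}\ge1+s^2/2$. \hfill$\square$

We have not determined the exact maximum for four cores within the interval $10.2$--$13.5\%$.

\paragraph{Conservation of transverse momentum.}
Now let the history, which alone determines the selection, be given. Suppose that different vertices are independent, and that the $n$ secondaries at a vertex have joint density proportional to
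\begin{equation}\label{ujm}
\delta^{(2)}\Bigl(\sum_{i=1}^n\mathbf p_i\Bigr)\prod_{i=1}^nF_i(|\mathbf p_i|).
\end{equation}
This is the usual way of isolating the correlations due to recoil \cite{BDO}. The normalized spectra $F_i$ may depend on the history.

Call a vertex a \emph{fork} if $k\ge2$ of its secondaries lead to selected cores. Let $G_{\rm all}$ be the convolution of all $n$ spectra, and $G_{\rm rest}$ that of the other $n-k$. Define
\[
K=\frac{\sup_{\mathbf q}G_{\rm rest}(\mathbf q)}{G_{\rm all}(0)} .
\]

\begin{theorem}
For a cascade with vertices (\ref{ujm}) and a given history, the probability limits of Theorems 1 and 2 hold after multiplication by the product of the factors $K$ over the forks.
\end{theorem}

\begin{proof}
A vertex with one secondary leading to cores contributes one independent, rotationally symmetric displacement. The same is true of the whole development inside a core's own branch. At a fork, integration over the other secondaries leaves the density
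\[
\frac{G_{\rm rest}(-\mathbf p_1-\dots-\mathbf p_k)}{G_{\rm all}(0)}\prod_{i=1}^kF_i\;\le\;K\prod_{i=1}^kF_i .
\]
The probability of any event defined by the cores is thus at most $\prod K$ times its probability in a symmetric cascade.
\end{proof}

For a common spectrum $F\propto e^{-p/p_0}$ the Fourier transform is $(1+p_0^2b^2)^{-3/2}$, which is positive. A convolution of $j$ such spectra therefore peaks at the origin, where it equals $[2\pi p_0^2(3j-2)]^{-1}$. Hence
\begin{equation}
K=\frac{3n-2}{3n-3k-2},
\end{equation}
whatever the value of $p_0$.

For four cores the forks have $k=(4)$, $(3,2)$ or $(2,2,2)$. For three cores they have $k=(3)$ or $(2,2)$. If every fork has $n\ge50$, the largest products are $(148/142)^3$ and $(148/142)^2$. The limits at threshold $0.8$ become $15.3\%$ for four cores and $27.6\%$ for three. With $n\ge20$ they are $18.8\%$ and $31.6\%$.

For Gaussian spectra $F_i\propto e^{-p^2/s_i}$ of unequal widths, $K=1/(1-f)$, where $f$ is the share of $\sum s_i$ belonging to the $k$ secondaries. Suppose that all four cores separate in one interaction, as suggested in \cite{IKMR}. If $f\le2/3$ in every family, the aligned fraction stays below $40.5\%$. To reach the observed $43\%$, recoil therefore needs interactions in which the four ancestors of the cores carry more than two thirds of $\sum s_i$.

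Some condition of this kind is unavoidable. Put two cores back to back at a large distance, and two others near the axis with random azimuths. Then $\lambda_4\to(2+\cos2\alpha)/3$ with $\alpha$ uniform, and $37\%$ of such families are aligned. This resembles the jet mechanism of Halzen and Morris \cite{HM}.

\paragraph{Comparison with the data.}
Different families are independent. The chance of finding at least the observed number of aligned ones is therefore at most the binomial tail $P_{\rm tail}$ evaluated at our limit.

\begin{center}
\begin{tabular}{llcccc}
\hline
 & & \multicolumn{2}{c}{symmetric} & \multicolumn{2}{c}{exponential, $n\ge50$}\\
criterion & observed & limit & $P_{\rm tail}$ & limit & $P_{\rm tail}$\\
\hline
$\lambda_4\ge0.8$ & 6 of 14 \cite{IKMR} & 0.135 & 0.007 & 0.153 & 0.013\\
$\lambda_4\ge0.8$ & 8 of 18 \cite{KMRR} & 0.135 & 0.0014 & 0.153 & 0.0031\\
$\lambda_3\ge0.8$ & 11 of 18 \cite{KMRR} & 0.2532 & 0.0014 & 0.276 & 0.0030\\
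\hline
\end{tabular}
\end{center}

The original 14 events thus reject every symmetric cascade at the nominal $99.3\%$ level, and the enlarged sample does so at $99.8\%$. A binomial test against one particular model would give smaller tails. The gain here is that no model has to be chosen.

These levels need the usual caution. The rows share events and cannot be combined. The alignment criteria were chosen after the data had been seen. A trials factor of four, the number of three- and four-core criteria quoted in \cite{IKMR}, raises the first entry to $0.028$. Carbon chambers show a weaker effect \cite{KMRR}, and the comparison of Pamir and KASCADE data in \cite{KA} found a difference of only about 1.5 standard deviations.

Several detector effects are already included. Fluctuations of the energy released by hadrons, and losses that do not depend on position, belong to the history. Independent isotropic errors of position are just further displacements.

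Other effects are not included: collective flow, two-body decays whose products are counted as separate cores, and clustering by measured distance. If distance-based clustering changes the set of cores in a fraction $\varepsilon$ of families, the limits rise by at most $\varepsilon$. We have not estimated $\varepsilon$ for the Pamir procedure, but the data leave some margin. The three rows keep $P_{\rm tail}<0.05$ for backgrounds up to $20\%$, $24\%$ and $39\%$ respectively. For comparison, the simulations of \cite{NLS}, which include flow and clustering, give $3$--$6\%$ for four cores and $23$--$28\%$ for three before any momentum cut.

A cut that keeps a fraction $q$ of symmetric families can raise the limits by at most a factor $1/q$. To reach $43\%$ for four cores it must discard more than two thirds of them. This clarifies the mechanism of \cite{LNS}, where a cut of 1 GeV on the imbalance of the selected particles keeps only $2$--$4\%$ of the central events. Such a cut is a much stronger condition than conservation of the total momentum. For soft interactions of high multiplicity of the form (\ref{ujm}), Theorem 3 shows that conservation alone adds little.

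If the Pamir excess is neither a statistical accident nor a selection effect, it requires azimuthal correlations between the ancestors of the cores. Recoil in hard or few-body processes, or coplanar production such as string rupture \cite{Ro}, could supply them. No change of spectra, cross sections or primary composition within a symmetric cascade can do so.

The same limits can be used at accelerators without an event generator. With particles selected by energy, a mean $\lambda_m$ significantly above $1/3$, or an aligned fraction significantly above the limits of Theorems 1 and 2, establishes that the azimuths are correlated.

\end{document}
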